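\documentclass[11pt, a4paper, notitlepage]{article}
\usepackage{amsmath, amsthm, amsfonts, amssymb}
\usepackage[margin=2.8cm]{geometry}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{cnd}{Condition}[section]

\newcommand{\ex}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\T}{^{\top}}

\begin{document}
\title{Dimension-free estimation of the Brownian covariance matrix of a discretely observed L\'evy process}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We observe $n$ unit-time increments of a $d$-dimensional L\'evy process and estimate the covariance matrix $\Sigma$ of its Brownian component. We show that the whole matrix can be estimated, in the unnormalised Frobenius norm, at the minimax rate for a single variance. If $\Sigma$ has bounded operator norm and the L\'evy measure satisfies $\int(1\wedge|x|^\beta)\nu(dx)\leq\Lambda$ with $0\leq\beta<2$, the minimax risk is of order $(\log n)^{\beta/2-1}$ uniformly in $d\leq n^{1/2-\eta}$, for every $\eta>0$. Uniform consistency is impossible for $d\geq n^{1/2}$. No sparsity, low rank, smoothness or moments are assumed. The estimator does not depend on $\beta$ and is computable in polynomial time, with an exponent that does not depend on $\Lambda$.
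\end{abstract}

\section{Introduction}

A L\'evy process in $\R^d$ is the sum of a linear drift, a Brownian motion and an independent jump process. Its law is described by the characteristic triplet $(\gamma,\Sigma,\nu)$ through the L\'evy--Khintchine formula
\begin{equation*}
\ex e^{iu\cdot X_1}=\exp\Big[i\gamma\cdot u-\tfrac12u\T\Sigma u+\int\big(e^{iu\cdot x}-1-iu\cdot x1_{\{|x|\leq1\}}\big)\nu(dx)\Big],
\end{equation*}
see \cite{sato}. When the coordinates are log-prices of assets, $\Sigma$ describes their continuous co-movement, and one would like to separate it from the effect of the jumps.

With high frequency data most of the jump variation can be removed by discarding large increments; see \cite{jr} for the attainable rates. When the time between observations is fixed, the separation becomes a deconvolution problem. For $d=1$ and a finite L\'evy measure with a smooth density, Gugushvili \cite{gug} constructed Fourier estimators of the triplet with logarithmic rates, and proved that a logarithmic rate cannot be avoided for the L\'evy density. Neumann and Rei\ss{} \cite{nr} studied general one-dimensional processes, and showed that the Brownian variance cannot be estimated uniformly unless the small jumps are restricted. If only a bound on $\int(1\wedge|x|^\beta)\nu(dx)$ is imposed, the Fourier method gives the rate $(\log n)^{\beta/2-1}$.

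In high dimension the same method pays this error repeatedly. Belomestny and Trabs \cite{bt}, who bound the jump activity of the one-dimensional projections and also allow a time change, obtain a Frobenius error of order $(\operatorname{rank}\Sigma)^{1/2}(\log n)^{\beta/2-1}$, up to factors depending on $d$. They prove optimality for fixed $d$. Belomestny, Trabs and Tsybakov \cite{btt} treat a wider deconvolution model, in which the size of the noise may grow with $d$. They obtain $s^{1/2}(\log(n/\log d))^{\beta/2-1}$ when $\Sigma$ has $s$ non-zero entries. For a nonsingular $\Sigma$ these bounds tend to zero only if $d=o(\log^2n)$, even when the process makes on average one jump per observation.

In this paper we show that, when the total jump activity is bounded, the error has to be paid only once. We construct an estimator $\hat\Sigma_n$, computable in polynomial time, such that with high probability
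\begin{equation}\label{intro}
\|\hat\Sigma_n-\Sigma\|_F\leq C\Big(\frac1{\log n}+\int\Big(|x|^2\wedge\frac1{\log n}\Big)\nu(dx)\Big)
\quad\text{whenever } d\leq n^{1/2-\eta}.
\end{equation}
The constant depends only on $\eta$ and on upper bounds for the operator norm of $\Sigma$ and for $\int(1\wedge|x|^2)\nu(dx)$. Both the resulting rates and the exponent $1/2$ are optimal. The drift and the L\'evy measure are treated as nuisance parameters.

The problem is related to robust estimation. If $\nu$ has finite mass $\lambda$, a fraction $e^{-\lambda}$ of the increments is Gaussian, and the others are Gaussian with a shifted mean. For this type of contamination, \cite{kg} gives sharp rates in dimension one. In \cite{dikp} a high-dimensional mean is estimated in polynomial time, when the covariance is known and most observations are clean. In our setting the covariance is unknown, and clean observations may be rare or, for infinite activity, absent. For arbitrary contamination with a small clean fraction only a list of rough candidates can be found \cite{dklpp}, and the cost of statistical query algorithms with total variation guarantees is a power of $d$ that grows as the clean fraction decreases \cite{dks}. We avoid these obstacles by using infinite divisibility.

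Three ideas in the construction have antecedents. Damping large shifts by a Gaussian weight and reducing the dimension by repeated eigendecompositions is the method of \cite{dikp}. We sharpen such weights by analytic extrapolation; the gain is the one found for one-sided scalar contamination, with Chebyshev polynomials, in \cite{cdrv}. Finally, we pass to the sum and the difference of two independent copies, as in the correlation inequalities of \cite{ginibre,rs}. For a symmetric infinitely divisible law the sum and the difference are conditionally independent given the jumps up to sign. The central step of our proof, Lemma \ref{lem-cert}, uses this to certify, without knowing $\Sigma$, that the jumps cause little bias on a given subspace.

Section \ref{sec-sub} contains the assumptions and two procedures, each of which estimates a fixed proportion of the rows of $\Sigma$ in a basis chosen from the data. Section \ref{sec-main} combines them and states the main results. Section \ref{sec-low} gives the lower bound. The proofs are in Section \ref{sec-proofs}.

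\section{Estimation of $\Sigma$ on a subspace}\label{sec-sub}

From now on $X_1,\ldots,X_n$ denote the i.i.d.\ increments of the process. We write $\|\cdot\|$, $\|\cdot\|_F$ and $\|\cdot\|_*$ for the operator, Frobenius and nuclear norms, $\preceq$ for the order on symmetric matrices, and $P_W$ for the orthogonal projection onto a subspace $W$.

\begin{cnd}\label{c1} The Brownian covariance satisfies $0\preceq\Sigma\preceq I$.
\end{cnd}
Any other known bound on $\|\Sigma\|$ reduces to this one by scaling.

\begin{cnd}\label{c2} The L\'evy measure satisfies $\int(1\wedge|x|^2)\nu(dx)\leq\Lambda$.
\end{cnd}
Every L\'evy measure satisfies this for some $\Lambda$. The restriction is that $\Lambda$ does not grow with $d$; see the end of Section \ref{sec-low}. The large jumps may have arbitrary sizes and directions.

\begin{cnd}\label{c3} The dimension satisfies $d\leq n^{1/2-\eta}$, where $0<\eta<1/2$.
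\end{cnd}

The symbol $\lesssim$ denotes an inequality up to a constant depending only on $\Lambda$. We fix a sufficiently large constant $K=K(\Lambda)$ and a sufficiently small constant $c_0=c_0(\Lambda,\eta)$, and put
\[
L=\lfloor c_0\log n\rfloor,\qquad \alpha=e^{-4\Lambda}.
\]
All upper bounds are for $n\geq n_0(\Lambda,\eta)$.

We first remove the drift and duplicate the jumps. From four increments form the pair
\[
S=\tfrac12(X_1-X_2+X_3-X_4),\qquad S'=\tfrac12(X_1-X_2-X_3+X_4).
\]
Let $\mu$ be four times the image of $\nu$ under $x\mapsto x/2$. The L\'evy--Khintchine formula gives
\[
\ex e^{iu\cdot S+iu'\cdot S'}=\exp\Big[-\tfrac12u\T\Sigma u-\tfrac12u'^{\top}\Sigma u'+\int\big(\cos(u\cdot x)\cos(u'\cdot x)-1\big)\mu(dx)\Big].
\]
Hence we may write
\begin{equation}\label{views}
S=G+Z,\quad S'=G'+Z',\qquad Z=\sum_i\epsilon_ix_i,\quad Z'=\sum_i\epsilon_i'x_i.
\end{equation}
Here $\Pi=\{x_i\}$ is a Poisson process with intensity $\mu$, the vectors $G,G'$ are $N(0,\Sigma)$, the $\epsilon_i,\epsilon_i'$ are uniform signs, and all of these are independent. In particular, \emph{$S$ and $S'$ are i.i.d.\ given $\Pi$}. Since $\int(1\wedge|x|^2)\mu(dx)\leq4\Lambda$, with probability at least $\alpha$ all points of $\Pi$ lie in the unit ball. Our target accuracy is
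\[
\omega=L^{-1}+\int(|x|^2\wedge L^{-1})\mu(dx)\leq 1+4\Lambda.
\]
The data provide $\lfloor n/4\rfloor$ independent pairs. A \emph{batch} will mean $N=\lfloor n/\log^3n\rfloor$ pairs that have not been used before.

For the rest of this section fix a subspace $V$ of dimension $k$ and project the data onto it. We identify $V$ with $\R^k$ and keep the symbols $\Sigma,\mu,\Pi,S,\ldots$ for the projected objects, while $\omega$ retains its original value. Thus
\begin{equation}\label{mass}
\int(|x|^2\wedge L^{-1})\mu(dx)\leq\omega,\qquad\mu(|x|^2>L^{-1})\leq L\omega,\qquad L\omega\geq1 .
\end{equation}
We will construct a symmetric matrix $\hat T$ and a subspace $W\subset V$ such that $P_W\hat T$ is close to $P_W\Sigma$. The error bounds involve the share of $W$ in the smallest jumps,
\[
\sigma_W=\int_{|x|^2\leq1/L}|P_Wx|^2\mu(dx).
\]

Both procedures imitate a Gaussian weight of small variance $r$ by a signed combination of Gaussian weights with variances of a larger order $v_0$. Given $0<r\leq v_0$, define for $j=1,\ldots,L$
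\begin{equation}\label{coef}
\begin{gathered}
\lambda_j=v_0(1+j/L),\qquad v_j=\lambda_j+r/2,\qquad\mathcal B(\lambda)=\prod_{j=1}^L\frac{\lambda-\lambda_j}{\lambda+\lambda_j},\\
c_j=-\frac{r\,\mathcal B(r/2)}{(\lambda_j^2-r^2/4)\,\mathcal B'(\lambda_j)},\qquad a_j=c_j\frac{r^2}{v_j^2}.
\end{gathered}
\end{equation}
Note that $v_0\leq v_j\leq3v_0$.

\paragraph{The case $k\leq L^2$.} Here we can work with the logarithm of the characteristic function,
\[
q(u)=-\log\ex\cos(u\cdot S)=\tfrac12u\T\Sigma u+\int(1-\cos(u\cdot x))\mu(dx).
\]
For $s>0$ let $M(s)=\Sigma+\int xx\T e^{-s|x|^2/2}\mu(dx)$. If $\zeta\sim N(0,I)$, then
\begin{equation}\label{M}
\begin{split}
M(s)&=s^{-1}\ex\big[(\zeta\zeta\T-I)\,q(\sqrt s\zeta)\big],\\
M'(s)&=s^{-2}\ex\big[\{I-2\zeta\zeta\T+\tfrac12(|\zeta|^2-k)(\zeta\zeta\T-I)\}\,q(\sqrt s\zeta)\big].
\end{split}
\end{equation}
The first identity is a Gaussian integral, and the second follows by differentiating the $N(0,sI)$ density in $s$. In \eqref{coef} take
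\[
v_0=\max\{1,k/L\},\qquad r=Kv_0/L,
\]
and put $b_j=a_j/\sum_ia_i$ and $\rho(x)=\sum_jb_je^{-|x|^2/(2v_j)}$. Define
\begin{equation}\label{TG}
\begin{split}
T&=\sum_jb_jM(v_j^{-1})=\Sigma+\int xx\T\rho(x)\mu(dx),\\
\Gamma&=-2\sum_{i,j}b_ib_jM'(v_i^{-1}+v_j^{-1})=\int|x|^2xx\T\rho(x)^2\mu(dx).
\end{split}
\end{equation}
The matrix $\Gamma$ does not involve $\Sigma$, and it shows in which directions $T$ can be biased.

The estimators $\hat T$ and $\hat\Gamma$ are obtained by two substitutions in \eqref{M}. We replace $q(u)$ by $\hat q(u)=-\log(\hat\phi(u)\vee n^{-1})$, where $\hat\phi(u)$ is the mean of $\cos(u\cdot S)$ over a batch. We replace the expectation by an average over $n$ simulated copies of $\zeta$, setting to zero the terms with $|\zeta|^2>100v_0L$. If $k\leq L$, let $W=V$. Otherwise let $W$ be spanned by eigenvectors of $\hat\Gamma$ for its $\lfloor k/2\rfloor$ smallest eigenvalues.

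\begin{thm}\label{thm-small}
Under Conditions \ref{c1}--\ref{c3}, with probability at least $1-n^{-8}$,
\[
\|P_W(\hat T-\Sigma)\|_F^2\lesssim
\begin{cases}K^2\omega^2,&k\leq L,\\ \omega\sigma_W+K^2\omega^2k/L^2,&L<k\leq L^2.\end{cases}
\]
\end{thm}

\paragraph{The case $k>L^2$.} Now the characteristic function is too small at the relevant frequencies to be estimated pointwise, and we weight the observations instead. This requires a pilot matrix $\Sigma_0$ and a number $\ell$ such that
\begin{equation}\label{pilot}
0\preceq\Sigma_0\preceq I,\qquad1\leq\ell\leq\sqrt d,\qquad\|D\|_F\leq\ell,\quad\text{where }D=\Sigma-\Sigma_0 .
\end{equation}
Let $h_k=\min\{(k/L^2)^{1/4},\log n\}$, and in \eqref{coef} take
\[
r=K\max\{\ell h_k,\ \sqrt k\,L^{-3/2}\},\qquad v_0=\max\{r,\sqrt{k/L}\}.
\]
Put $B_j=(I-\Sigma_0/v_j)^{-1}$. For a real parameter $t$ define
\begin{gather*}
\kappa_j(y)=(\det B_j)^{1/2}\exp\Big(\frac{t-y\T B_jy}{2v_j}\Big),\qquad u_j(y)=\kappa_j(y)^{1/2}B_jy,\\
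w(y)=\sum_ja_j\kappa_j(y),\qquad F(y)=\sum_ja_j\big(u_j(y)u_j(y)\T-\kappa_j(y)\Sigma_0B_j\big).
\end{gather*}
The procedure has four stages, each using one batch. A bar denotes the mean over that batch.
\begin{enumerate}
\item Fix $t$ as the smallest element of $r\mathbb Z\cap[-k-r,k]$ for which $\overline{w(S)}\geq\alpha/4$.
\item Put $\hat D=\overline{F(S)}\big/\overline{w(S)}$, $\hat T=\Sigma_0+\hat D$ and $\xi(y)=F(y)-w(y)\hat D$.
\item Put $\hat Q=\sum_j\overline{u_j(S)u_j(S)\T}$ and $k_*=k+\sqrt d$. Let $V_\circ$ be spanned by eigenvectors of $\hat Q/k_*+\hat D^2/d$ for its $\lceil k/2\rceil$ smallest eigenvalues.
\item Let $\hat\Gamma$ be the symmetric part of $\overline{\xi(S)\xi(S')}$, compressed to $V_\circ$. Let $W\subset V_\circ$ be spanned by eigenvectors of $\hat\Gamma$ for its $\lfloor k/4\rfloor$ smallest eigenvalues.
\end{enumerate}
If an operation is undefined, the output is chosen arbitrarily. The third stage serves only to control the sampling error in the fourth.

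\begin{thm}\label{thm-large}
Let $k>L^2$. Under Conditions \ref{c1}--\ref{c3} and \eqref{pilot}, with probability at least $1-n^{-8}$,
\[
\|P_W(\hat T-\Sigma)\|_F^2\lesssim\omega\sigma_W+\frac{L\omega r^2}{k}+\frac{\|D\|_F^2}{Kh_k}.
\]
\end{thm}

\section{Estimation of $\Sigma$}\label{sec-main}

We return to $\R^d$. A \emph{sweep} takes a pilot $(\Sigma_0,\ell)$ and produces a new matrix. Start with $V_1=\R^d$. As long as $V_i\neq\{0\}$, apply the appropriate procedure of Section \ref{sec-sub} to $V_i$, with $\Sigma_0$ compressed to $V_i$. Denote its output by $(\hat T_i,W_i)$, extend $\hat T_i$ by zero on $V_i^\perp$, and let $V_{i+1}$ be the orthogonal complement of $W_i$ in $V_i$. At the end form
\begin{equation}\label{assemble}
\sum_i\big(\hat T_i-P_{V_{i+1}}\hat T_iP_{V_{i+1}}\big)
\end{equation}
and truncate its eigenvalues to $[0,1]$.

We perform $\lceil\log_2n\rceil$ sweeps, starting from $\Sigma_0=0$ and using each output as the next pilot. Sweep number $m$ uses $\ell=\max\{\ell_0,2^{1-m}\sqrt d\}$, where the constant $\ell_0=\ell_0(\Lambda,\eta)$ is specified in the proof. The last output is our estimator $\hat\Sigma_n$.

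The dimensions in a sweep decrease geometrically, so $O(\log^2n)$ batches are used in total, and the sample suffices. The computation consists of $O(\log^2n)$ eigendecompositions of matrices of order at most $d$, and $O(n^3)$ arithmetic operations, evaluations of elementary functions and Gaussian draws.

\begin{thm}\label{thm-main}
Under Conditions \ref{c1}--\ref{c3} there is a constant $C=C(\Lambda,\eta)$ such that
\[
\|\hat\Sigma_n-\Sigma\|_F\leq C\Big(\frac1{\log n}+\int\Big(|x|^2\wedge\frac1{\log n}\Big)\nu(dx)\Big)
\]
with probability at least $1-n^{-5}$. The same bound holds for $(\ex\|\hat\Sigma_n-\Sigma\|_F^2)^{1/2}$.
\end{thm}

We have not tried to control $C$ and $n_0$, and we make no claim about moderate sample sizes.

For $0\leq\beta<2$ let $\mathcal T_d(\beta,\Lambda)$ be the class of triplets in $\R^d$ with $0\preceq\Sigma\preceq I$ and $\int(1\wedge|x|^\beta)\nu(dx)\leq\Lambda$. For $\beta=0$ the last condition means $\nu(\R^d)\leq\Lambda$.

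\begin{thm}\label{thm-rate}
Under Condition \ref{c3}, for all $0\leq\beta<2$,
\[
\sup_{\mathcal T_d(\beta,\Lambda)}\ex\|\hat\Sigma_n-\Sigma\|_F\leq C(\Lambda,\eta)(\log n)^{\beta/2-1}.
\]
\end{thm}

The total mass of $\nu$ is invariant under invertible linear maps. For finite jump activity, the setting of \cite{gug}, we can therefore estimate the law of the Brownian increment in total variation, even when $\Sigma$ is very badly conditioned.

\begin{thm}\label{thm-tv}
Let Condition \ref{c3} hold, and suppose that $\nu(\R^d)\leq\Lambda$ and $e^{-n^\eta}I\preceq\Sigma\preceq I$. There is an estimator $\tilde\Sigma_n$, computable in polynomial time, such that with probability at least $1-n^{-1}$
\[
\|\Sigma^{-1/2}\tilde\Sigma_n\Sigma^{-1/2}-I\|_F+d_{TV}\big(N(0,\tilde\Sigma_n),N(0,\Sigma)\big)\leq\frac{C(\Lambda,\eta)}{\log n}.
\]
\end{thm}

\section{Lower bound for estimation of $\Sigma$}\label{sec-low}

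The matching lower bound comes from two familiar subproblems. The first is one-dimensional: small jumps can imitate a Gaussian characteristic function on a long interval, as in \cite{jr}. The second is estimation of a covariance matrix without jumps. We include the short proofs for completeness.

\begin{thm}\label{thm-low}
Let $0\leq\beta<2$ and $\Lambda>0$. There is $c=c(\beta,\Lambda)>0$ such that for all $n\geq n_0(\beta,\Lambda)$ and all $d$,
\[
\inf_{\tilde\Sigma}\sup_{\mathcal T_d(\beta,\Lambda)}\ex\|\tilde\Sigma-\Sigma\|_F\geq c\Big((\log n)^{\beta/2-1}+\min\Big\{1,\frac d{\sqrt n}\Big\}\Big),
\]
where $\tilde\Sigma$ ranges over all, possibly randomised, estimators.
\end{thm}

Thus $\hat\Sigma_n$ has the minimax rate simultaneously for all $\beta$, and no estimator is uniformly consistent when $d\geq\sqrt n$.

A bound on the activity of each coordinate would not suffice for \eqref{intro}. Using the two one-dimensional hypotheses from the proof independently in all $d\leq n$ coordinates gives a lower bound of order $\sqrt d\,(\log n)^{\beta/2-1}$, in agreement with \cite{btt}.

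\section{Proofs}\label{sec-proofs}

We begin with three lemmas. In the first two, $0<r\leq v_0$ are arbitrary, the notation is that of \eqref{coef}, and
\[
\theta=\exp(-Lr/(2v_0)).
\]
For both choices of $r$ and $v_0$ in Section \ref{sec-sub} we have $\theta\leq e^{-K/2}$.

\begin{lem}\label{lem-extra}
We have $\sum_j|a_j|\leq\sum_j|c_j|\leq22^L$. If $g$ is bounded and analytic on the half-plane $\{\Re v>r/2\}$, then $|g(r)-\sum_jc_jg(v_j)|\leq\theta\sup|g|$.
\end{lem}

\begin{proof}
The function
\[
\lambda\mapsto g(\lambda+r/2)\,\frac{\mathcal B(r/2)}{\mathcal B(\lambda)}\,\frac r{\lambda^2-r^2/4}
\]
is meromorphic on $\Re\lambda>0$ and is $O(|\lambda|^{-2})$ at infinity. Its residues are $g(r)$ at $r/2$ and $-c_jg(v_j)$ at $\lambda_j$. Integrate along a vertical line and let the line approach the imaginary axis, on which $|\mathcal B|=1$. The sum of the residues is then bounded in modulus by
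\[
|\mathcal B(r/2)|\sup|g|\ \frac1{2\pi}\int_\R\frac{r\,dy}{y^2+r^2/4}=|\mathcal B(r/2)|\sup|g|.
\]
Since $(1-x)/(1+x)\leq e^{-2x}$ on $[0,1]$ and $r/(2\lambda_j)\geq r/(4v_0)$, we have $|\mathcal B(r/2)|\leq\theta$.

Next, $r/(\lambda_j^2-r^2/4)\leq4/(3v_0)$ and $|\mathcal B'(\lambda_j)|\geq(4v_0)^{-1}\prod_{i\neq j}(|i-j|/(4L))$. Therefore
\[
\sum_j|c_j|\leq\frac{16}3\sum_j\frac{(4L)^{L-1}}{(j-1)!(L-j)!}=\frac{16}3\frac{(8L)^{L-1}}{(L-1)!}\leq(8e)^L\leq 22^L.
\]
Finally, $|a_j|\leq|c_j|$ because $v_j\geq r$.
\end{proof}

\begin{lem}\label{lem-bump}
Let $D$ be a symmetric matrix with $\|D\|_F\leq r/4$, and let $t\leq\tr D$. Put
\[
H_v(z)=e^{t/(2v)}\det(I+D/v)^{-1/2}\exp\big(-\tfrac12z\T(vI+D)^{-1}z\big),\qquad f=\sum_ja_jH_{v_j}.
\]
Then $f$ is even, $|f-H_r|\leq5\theta$, and for an absolute constant $C$
\begin{equation}\label{bump}
\|\nabla^if(z)\|\leq\frac{Cr^{-i/2}}{1+|z|^2/r},\qquad 0\leq i\leq4,\quad z\in\R^k,
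\end{equation}
where derivatives are measured in the operator norm of multilinear forms.
\end{lem}

\begin{proof}
Let $\Re v>r/2$. Each eigenvalue $x$ of $D$ satisfies $|x/v|\leq1/2$. We define the power of the determinant through the principal logarithms of the numbers $1+x/v$, so that $H_v(z)$ is analytic in $v$. Then
\begin{equation}\label{det}
|\log\det(I+D/v)-\tr D/v|\leq\|D\|_F^2/|v|^2\leq1/4.
\end{equation}
As $t\leq\tr D$ and $\Re(1/v)>0$, it follows that $|H_v(0)|\leq e^{1/8}$. Also $|v|/2\leq|v+x|\leq3|v|/2$ and $\Re(v+x)\geq r/4$, whence $\Re((v+x)^{-1})\geq r/(9|v|^2)$. Any derivative of $H_v$ of order $i\leq4$ along real unit vectors is thus bounded by
\[
C\big(|z|/|v|+|v|^{-1/2}\big)^ie^{-r|z|^2/(18|v|^2)}\leq\frac{C'r^{-i/2}}{1+r|z|^2/|v|^2}.
\]
After multiplication by $r^2/|v|^2$ this is at most $4C'r^{-i/2}/(1+|z|^2/r)$. Moreover $|r^2v^{-2}H_v(z)|\leq4e^{1/8}<5$. Both assertions follow by applying Lemma \ref{lem-extra} to $v\mapsto r^2v^{-2}H_v(z)$ and to its derivatives in $z$.
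\end{proof}

In the next lemma and in the proofs of Theorems \ref{thm-small} and \ref{thm-large} we work in $V=\R^k$. We use the identity
\begin{equation}\label{dual}
\|P_WA\|_F=\sup\{\tr(JA):\ J=JP_W,\ \|J\|_F\leq1\}.
\end{equation}
For such $J$, the Cauchy--Schwarz inequality and \eqref{mass} give
\begin{equation}\label{tiny}
\int_{|x|^2\leq1/L}|Jx||x|\mu(dx)\leq(\omega\sigma_W)^{1/2}.
\end{equation}

\begin{lem}\label{lem-cert}
Let $D$ and $f$ be as in Lemma \ref{lem-bump}, with $r\geq K$. Suppose that $f(0)\geq\alpha/6$ and $p:=\ex f(Z)\geq\alpha/5$. For a symmetric matrix $A$ define
\begin{equation}\label{Phi}
\begin{split}
\Phi(z)&=f(z)(zz\T-A)+R(z),\\
R(z)&=z(D\nabla f(z))\T+(D\nabla f(z))z\T+D\nabla^2f(z)D,
\end{split}
\end{equation}
and put $m(\Pi)=\ex[\Phi(Z)\mid\Pi]$ and $\Gamma=\ex[m(\Pi)^2]$. If $\|P_W\Gamma P_W\|\leq\tau$, then
\[
\|P_WA\|_F\lesssim(\omega\sigma_W)^{1/2}+(L\omega\tau)^{1/2}+\varepsilon+\|\ex\Phi(Z)\|_F,
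\qquad\varepsilon:=\frac{\|D\|_F}{\sqrt r}+\frac{\|D\|_F^2}r.
\]
\end{lem}

\begin{proof}
Fix $J$ as in \eqref{dual}. Then $\ex\|Jm(\Pi)\|_F^2=\tr(J\Gamma J\T)\leq\tau$. Set
\[
a=\|JA\|_F,\qquad b=\int_{|x|\leq1}|Jx||x|\mu(dx)<\infty,\qquad\Delta=(\omega\sigma_W)^{1/2}+(L\omega\tau)^{1/2}+\varepsilon.
\]
We first show that $a+b\lesssim\Delta$, and then bound $\tr(JA)$.

\emph{Step 1: averaging over the small jumps.} Split $\Pi$ into its independent parts $\Pi_1$ in $\{|x|\leq1\}$ and $\Pi_2$ in $\{|x|>1\}$, and write $Z=U+Y$ accordingly. The vector $U$ is symmetric and $\ex|U|^2\leq4\Lambda$. For a function $\psi$ let $\tilde\psi(z)=\ex\psi(z+U)$. Then
\begin{equation}\label{expand}
\tilde\Phi(z)=\tilde f(z)(zz\T-A)+zg_1(z)\T+g_1(z)z\T+g_2(z)+\tilde R(z),
\end{equation}
where $g_1(z)=\ex[f(z+U)U]$ and $g_2(z)=\ex[f(z+U)UU\T]$. The function $g_1$ is odd, while $\tilde f$, $g_2$, $\tilde R$ and $\tilde\Phi$ are even.

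Let $\psi$ be a smooth scalar or vector function such that $\psi$ and $\nabla\psi$ grow at most linearly. The Mecke formula for Poisson processes, applied to the jumps above a positive threshold that then tends to zero, gives
\[
\ex[U\psi(U)\T]=\frac12\int_{|x|\leq1}x\,\ex[\psi(U+x)-\psi(U-x)]\T\mu(dx).
\]
Consequently
\begin{equation}\label{stein}
\|J\ex[U\psi(U)\T]\|_*\leq b\sup_{|y|\leq1}\ex\|\nabla\psi(U+y)\|,
\end{equation}
and the same holds with $I$ and $4\Lambda$ in place of $J$ and $b$. Taking $\psi(u)=f(z+u)u$ and using \eqref{bump}, we get
\begin{equation}\label{g2}
\|Jg_2(z)\|_*\lesssim b\quad\text{for all }z.
\end{equation}
Next apply \eqref{stein} to $\psi(u)=\partial f(z+u)$ and to $\psi(u)=\partial^2f(z+u)u$, where $\partial$ is the derivative along a unit vector. By parity and Taylor's formula,
\begin{equation}\label{taylor1}
|g_1(x)|\lesssim|x|/r,\qquad|Jg_1(x)|\lesssim b|x|/r,\qquad\|J(g_2(x)-g_2(0))\|_F\lesssim b|x|^2/r.
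\end{equation}
By \eqref{bump} we also have $|\partial^2f|\lesssim1/r$ and $\|\partial^2R\|_F\lesssim\|D\|/r+\|D\|_F^2/r^2\leq\varepsilon$ everywhere. Hence, for $|x|\leq1$,
\begin{equation}\label{taylor2}
|\tilde f(x)-\tilde f(0)|\lesssim|x|^2/r,\qquad\|\tilde R(x)-\tilde R(0)\|_F\lesssim\varepsilon|x|^2,\qquad\tilde f(x)\geq\alpha/7.
\end{equation}
The last bound holds for large $K$ because $|\tilde f(x)-f(0)|\lesssim\ex|x+U|^2/r\lesssim1/K$.

For arbitrary $z$ we regroup \eqref{expand} as
\begin{equation}\label{regroup}
\tilde\Phi(z)=zg_3(z)\T+g_3(z)z\T-\tilde f(z)A+g_4(z),
\end{equation}
where $g_3(z)=\tilde f(z)z/2+g_1(z)+D\nabla\tilde f(z)$ and
\[
g_4(z)=g_2(z)+\ex\big[U(D\nabla f(z+U))\T+(D\nabla f(z+U))U\T\big]+D\nabla^2\tilde f(z)D.
\]
From \eqref{bump}, \eqref{g2} and $\|DBD\|_*\leq\|D\|_F^2\|B\|$ we obtain
\begin{equation}\label{g4}
\|Jg_4(z)\|_*\lesssim b+\varepsilon\quad\text{for all }z.
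\end{equation}

\emph{Step 2: the event of no large jumps.} This event has probability at least $\alpha$ and is independent of $\Pi_1$. Thus $\ex\|Jm(\Pi_1)\|_F^2\leq\tau/\alpha$. Every square integrable function $\Psi$ of the Poisson process $\Pi_1$ satisfies
\[
(\ex\Psi(\Pi_1))^2+\int_{|x|\leq1}\big(\ex[\Psi(\Pi_1\cup\{x\})-\Psi(\Pi_1)]\big)^2\mu(dx)\leq\ex\Psi(\Pi_1)^2,
\]
with points counted according to multiplicity. Indeed, the left-hand side consists of the first two terms of the Fock space identity \cite[Theorem 1.1]{lp}. Apply this to the entries of $Jm$. Since $\ex m(\Pi_1)=\tilde\Phi(0)$ and $\ex m(\Pi_1\cup\{x\})=\tilde\Phi(x)$, we get
\begin{equation}\label{bessel}
\|J\tilde\Phi(0)\|_F^2+\int_{|x|\leq1}\|J(\tilde\Phi(x)-\tilde\Phi(0))\|_F^2\,\mu(dx)\leq\tau/\alpha.
\end{equation}
By \eqref{regroup}, $\tilde\Phi(0)=-\tilde f(0)A+g_4(0)$. Hence \eqref{taylor2}, \eqref{g4} and \eqref{bessel} yield
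\begin{equation}\label{abound}
a\lesssim\sqrt\tau+b+\varepsilon.
\end{equation}
For $|x|\leq1$, formulae \eqref{expand}, \eqref{taylor1} and \eqref{taylor2} give
\[
\|J(\tilde\Phi(x)-\tilde\Phi(0))\|_F\geq\Big(\frac\alpha7-\frac Cr\Big)|Jx||x|-C|x|^2\Big(\frac{a+b}r+\varepsilon\Big),
\]
with $C=C(\Lambda)$. Integrate over $\{L^{-1}<|x|^2\leq1\}$, a set of $\mu$-measure at most $L\omega$. By \eqref{bessel}, the Cauchy--Schwarz inequality and \eqref{tiny}, we find $b\lesssim\Delta+(a+b)/r$. Together with \eqref{abound} and $L\omega\geq1$, this shows that $a+b\lesssim\Delta$ when $K$ is large enough.

\emph{Step 3: the large jumps.} Let $m_2=\ex[Yg_3(Y)\T+g_3(Y)Y\T\mid\Pi_2]$. Since $Y$ lies in the span of the points of $\Pi_2$, the rank of $m_2$ is at most $2\#\Pi_2$. By \eqref{regroup},
\[
\ex[m(\Pi)\mid\Pi_2]=m_2-\ex[\tilde f(Y)\mid\Pi_2]A+\ex[g_4(Y)\mid\Pi_2].
\]
Therefore $(\ex\|Jm_2\|_F^2)^{1/2}\lesssim\sqrt\tau+a+b+\varepsilon\lesssim\Delta$. As $\ex\#\Pi_2\leq4\Lambda$, the rank bound gives
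\[
\ex|\tr(Jm_2)|\leq\ex\big[(2\#\Pi_2)^{1/2}\|Jm_2\|_F\big]\lesssim\Delta.
\]
Finally, $pA=\ex m_2+\ex g_4(Y)-\ex\Phi(Z)$. Using \eqref{g4} once more, we conclude that $|\tr(JA)|\lesssim\Delta+\|\ex\Phi(Z)\|_F$. The lemma follows from \eqref{dual}.
\end{proof}

We can now prove the theorems. Throughout, $\delta=e^{-L}$.

\begin{proof}[Proof of Theorem \ref{thm-small}]
Apply Lemma \ref{lem-bump} with $D=0$ and $t=0$. It gives $\sum_ja_j=f(0)\geq1-5\theta\geq1/2$. Hence $\sum_j|b_j|\leq2\cdot22^L$ and $|\rho(x)|\lesssim(1+|x|^2/r)^{-1}$.

We first bound the sampling error. The values of $s$ used in \eqref{TG} lie in $[1/(3v_0),2/v_0]$, where $1\leq v_0\leq L$, and $0\leq q(u)\lesssim1+|u|^2$. Since $v_0L=\max\{k,L\}$,
\[
\mathbb P(|\zeta|^2>100v_0L)\leq2^{k/2}e^{-25v_0L}\leq e^{-24L}.
\]
By the Cauchy--Schwarz inequality, the truncation changes the matrices in \eqref{M} by at most $L^Ce^{-12L}$ in Frobenius norm.

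At the retained points $u=\sqrt s\zeta$ we have $|u|^2\leq200L$, so $e^{-q(u)}\geq e^{-CL}$ with $C=C(\Lambda)$. These $O(nL^2)$ points are independent of the batch. By Hoeffding's inequality, with probability at least $1-n^{-9}$ we have $|\hat\phi-e^{-q}|\leq n^{-1/3}$ at all of them, and then $|\hat q-q|\leq2e^{CL}n^{-1/3}$. The entries of the truncated integrands in \eqref{M} are bounded by $L^C$. So, again by Hoeffding's inequality, all the simulation errors are at most $L^Cn^{-1/3}$ with probability at least $1-n^{-9}$. The coefficients in \eqref{TG} have total modulus at most $8\cdot22^{2L}\leq8e^{7L}$. For small $c_0$ we conclude that
\[
\|\hat T-T\|_F+\|\hat\Gamma-\Gamma\|_F\leq\delta .
\]

If $k\leq L$, then $r=K/L$ and $\|T-\Sigma\|_F\lesssim\int(|x|^2\wedge r)\mu(dx)\leq K\omega$. This proves the first case.

Let $L<k\leq L^2$, so that $r=Kk/L^2\geq1/L$. By \eqref{mass},
\[
\tr\Gamma\lesssim\int(|x|^2\wedge r)^2\mu(dx)\leq r^2L\omega.
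\]
As $\Gamma\succeq0$, its $\lfloor k/2\rfloor$ smallest eigenvalues are at most $2\tr\Gamma/k$. Weyl's inequality gives
\[
\|P_W\Gamma P_W\|\leq2\tr\Gamma/k+2\delta\lesssim K^2\omega k/L^3.
\]
For $J$ as in \eqref{dual}, split the integral at $|x|^2=1/L$ and use \eqref{mass} and \eqref{tiny}:
\[
|\tr(J(T-\Sigma))|\leq\int|Jx||x||\rho(x)|\mu(dx)\lesssim(\omega\sigma_W)^{1/2}+\big(L\omega\tr(J\Gamma J\T)\big)^{1/2}.
\]
Since $\tr(J\Gamma J\T)\leq\|P_W\Gamma P_W\|$ and $\delta^2\leq\omega^2k/L^2$, the second case follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-large}]
Note that $\|D\|_F\leq\ell\leq r/4$. We use the functions $H_v$, $f$ and $R$ of Lemmas \ref{lem-bump} and \ref{lem-cert}.

\emph{Step 1: expectations.} Up to the factor $e^{t/(2v_j)}(2\pi v_j)^{k/2}$, the functions $\kappa_j$ and $H_{v_j}$ are the densities of $N(0,v_jI-\Sigma_0)$ and $N(0,v_jI+D)$. Hence $\ex w(G+z)=f(z)$. Direct differentiation shows that the $(i,i')$ entry of $F$ is
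\[
(y_i-(\Sigma_0\nabla)_i)(y_{i'}-(\Sigma_0\nabla)_{i'})w(y).
\]
Under the expectation at $y=G+z$, Gaussian integration by parts turns the operator $y-\Sigma_0\nabla$ into $z+\Sigma\nabla-\Sigma_0\nabla=z+D\nabla$. Therefore
\begin{equation}\label{EF}
\ex F(G+z)=f(z)(D+zz\T)+R(z).
\end{equation}

\emph{Step 2: bounds on the summands.} Let $t\leq\tr D$. Write $x\ll y$ if $x\leq n^{C\sqrt{c_0}}y$ for $n\geq n_0$, where $C$ depends only on $\Lambda$. This notation absorbs powers of $K$, $\log n$ and $e^L$. In particular $r\leq v_0\ll\sqrt d$.

Since $v_j\geq\sqrt{k/L}\geq\sqrt L$, we have $I\preceq B_j\preceq2I$ and $\log\det B_j\leq\tr\Sigma_0/v_j+L$. Also $|S|^2\geq|G|^2+|Z|^2/2-2(G\cdot Z)^2/|Z|^2$, with $0/0=0$. Thus
\begin{equation}\label{kappa}
\kappa_j(S)\leq\exp\Big(\frac L2+\frac\chi{2v_0}-\frac{|Z|^2}{12v_0}\Big),\qquad\chi=\big||G|^2-\tr\Sigma\big|+2\frac{(G\cdot Z)^2}{|Z|^2}.
\end{equation}
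Let $\mathcal G$ be the event on which
\[
\chi\leq C(\sqrt{k\log n}+\log n),\qquad|G\T B_iB_jy|\leq C|y|\sqrt{\log n}\quad(y\in\{G',Z'\},\ i,j\leq L),
\]
and the same inequalities hold with $(G,Z)$ and $(G',Z')$ interchanged. By Gaussian and chi-square tail bounds, $\mathbb P(\mathcal G^c)\leq n^{-100}$ for a suitable absolute $C$. Abbreviate $\kappa_j=\kappa_j(S)$ and $u_j=u_j(S)$, and use primes for the values at $S'$. On $\mathcal G$ we have $\exp(\chi/v_0)\ll1$, and \eqref{kappa} gives
\begin{equation}\label{sizes}
\kappa_j\ll1,\qquad\kappa_j|Z|^2\ll\sqrt d,\qquad|u_j|^2\ll k_*,\qquad|u_i\cdot u_j'|\ll\sqrt d,
\end{equation}
and likewise for the primed quantities. In particular $|w(S)|\ll1$ and $\|F(S)\|_F\ll d$.

For each fixed $x>0$ we have $\ex e^{x\chi/v_0}\leq e^{C_xL}$. By \eqref{kappa}, all the summands considered below therefore have second moments at most $n^{10}$. Multiplying them by $1_{\mathcal G}$ changes their expectations by at most $n^{-45}$, and leaves the batch means unchanged with probability at least $1-n^{-99}$. We make this truncation without further mention.

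We use the matrix Bernstein inequality \cite[Theorem 1.6]{tropp} in the following form. Suppose that a random matrix $Y$ with at most $n$ rows and columns satisfies $\|Y\|\leq b$ and $\|\ex YY\T\|\vee\|\ex Y\T Y\|\leq s^2$. Then with probability at least $1-n^{-10}$ its batch mean satisfies
\begin{equation}\label{bern}
\|\overline Y-\ex Y\|\lesssim s\sqrt{\log n/N}+b\log n/N.
\end{equation}
Regard $F$ as a vector of length $k^2\leq n$. For each fixed $t\leq\tr D$ we obtain
\begin{equation}\label{first}
|\overline w-\ex w|\ll n^{-1/2},\qquad\|\overline F-\ex F\|_F\ll dn^{-1/2},\qquad\|\hat Q-\ex\hat Q\|\ll dn^{-1/2}.
\end{equation}
By Condition \ref{c3}, quantities that are $\ll dn^{-1/2}$ are at most $\delta$ when $c_0$ is small. We apply \eqref{bern} $O(k+L^2)=o(n)$ times, each time conditionally on the earlier batches. All the resulting bounds thus hold together with probability at least $1-n^{-8}$.

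\emph{Step 3: the first two stages.} As $|\tr D|\leq k$, the grid in the first stage contains a point $t\in(\tr D-r,\tr D]$. At this point \eqref{det} gives $H_r(z)\geq e^{-17/32}\exp(-2|z|^2/(3r))$. Restricting to the event of no large jumps and using Jensen's inequality, we get
\[
\ex H_r(Z)\geq\alpha e^{-17/32}e^{-8\Lambda/(3r)}\geq\alpha/2
\]
for large $K$. Hence $\overline w\geq\alpha/2-5\theta-\delta\geq\alpha/4$ at this point, and the selected $t$ satisfies $t\leq\tr D$. For the selected $t$ we have $p=\ex f(Z)\geq\alpha/4-\delta\geq\alpha/5$. Since $H_r$ is maximal at the origin, also $f(0)\geq p-10\theta\geq\alpha/6$.

By \eqref{bump}, the right-hand side of \eqref{EF} has Frobenius norm $\lesssim r$ for all $z$. So \eqref{first} gives $\|\hat D\|_F\lesssim r$. From now on regard $\hat D$ as fixed, and let
\[
A=\hat T-\Sigma=\hat D-D.
\]
By \eqref{EF}, $\ex\xi(G+z)$ is the function $\Phi(z)$ of \eqref{Phi}, and $\sup_z\|\Phi(z)\|_F\lesssim r$. Since $\overline F=\overline w\hat D$ in the second batch,
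\begin{equation}\label{mean}
\|\ex\Phi(Z)\|_F=\|(\ex F-\overline F)+(\overline w-\ex w)\hat D\|_F\leq\delta.
\end{equation}
The conditional independence in \eqref{views} shows that
\begin{equation}\label{Gamma}
\ex[\xi(S)\xi(S')]=\ex[m(\Pi)^2]=\Gamma\succeq0,\qquad\tr\Gamma\lesssim r^2 .
\end{equation}

\emph{Step 4: the last two stages.} Let $P=P_{V_\circ}$. The matrices $\hat Q/k_*$ and $\hat D^2/d$ are positive semidefinite with traces $\ll1$. By the choice of $V_\circ$ and \eqref{first},
\[
\|P\ex[u_ju_j\T]P\|\ll k_*/k,\qquad\|M_jP\|^2\ll d/k,\qquad\text{where }M_j=\Sigma_0B_j+\hat D.
\]
We have $\xi(S)=\sum_ja_j(u_ju_j\T-\kappa_jM_j)$. Hence $P\xi(S)\xi(S')P$ is a linear combination, with coefficients of total modulus $\ll1$, of matrices
\[
Y_1=(u_i\cdot u_j')Pu_iu_j'^{\top}P,\qquad Y_2=\kappa_j'Pu_iu_i\T M_jP,\qquad Y_3=\kappa_i\kappa_j'PM_iM_jP,
\]
and of transposes of $Y_2$ with $S$ and $S'$ interchanged. Observe that $k_*^2/k\leq4d$. By \eqref{sizes},
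\[
\|Y_1\|\ll d^{3/2},\qquad\|Y_2\|^2\ll k_*^2d/k\ll d^2,\qquad\|Y_3\|\ll d.
\]
Moreover $Y_1Y_1\T=(u_i\cdot u_j')^2|Pu_j'|^2Pu_iu_i\T P$, so that $\|\ex Y_1Y_1\T\|\ll d\,k_*\cdot k_*/k\ll d^2$. The same bound holds for $Y_1\T Y_1$. By \eqref{bern},
\[
\|\hat\Gamma-P\Gamma P\|\ll dn^{-1/2}+d^{3/2}n^{-1},
\]
and this error is at most $\delta$. By \eqref{Gamma}, the $\lfloor k/4\rfloor$ smallest eigenvalues of the compression of $\Gamma$ to $V_\circ$ are $\lesssim r^2/k$. Since $r^2/k\geq L^{-3}\geq\delta$, Weyl's inequality gives $\|P_W\Gamma P_W\|\lesssim r^2/k$.

Now apply Lemma \ref{lem-cert} together with \eqref{mean}. As $r\geq K\ell h_k$, we have $\varepsilon\leq2\|D\|_F(Kh_k)^{-1/2}$, and the theorem follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-main}]
Each subspace and each pilot is a function of earlier batches and simulations. We may therefore apply Theorems \ref{thm-small} and \ref{thm-large} conditionally on the past. There are $O(\log^2n)$ applications. With probability at least $1-n^{-5}$, the conclusion holds in every application whose hypotheses are satisfied. We work on this event.

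Consider a sweep whose pilot error $D=\Sigma-\Sigma_0$ satisfies $\|D\|_F\leq\ell$. Compression does not increase the Frobenius norm, and $\ell\leq\sqrt d$ whenever $d>L^2$. So \eqref{pilot} holds wherever it is needed. Let $D_+$ be the error of the output and let $k_i=\dim V_i$.

If each $\hat T_i$ is replaced by $P_{V_i}\Sigma P_{V_i}$, then \eqref{assemble} equals $\Sigma$. The errors of the summands in \eqref{assemble} are mutually orthogonal. Truncation of the eigenvalues is the Frobenius projection onto a convex set that contains $\Sigma$. Hence
\[
\|D_+\|_F^2\leq2\sum_i\|P_{W_i}(\hat T_i-P_{V_i}\Sigma P_{V_i})\|_F^2.
\]

For every $x\in\R^d$ the numbers $|P_{V_i}x|$ decrease in $i$, and $\sum_{i\geq j}|P_{W_i}x|^2=|P_{V_j}x|^2$. Thus
\[
\sum_i1_{\{|P_{V_i}x|^2\leq1/L\}}|P_{W_i}x|^2\leq|x|^2\wedge L^{-1},
\]
and integration gives $\sum_i\sigma_{W_i}\leq\omega$. The $k_i$ decrease geometrically and there are $O(\log n)$ of them. Writing $r_i$ for the value of $r$ used on $V_i$, we get
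\[
\sum_{k_i\leq L^2}\frac{k_i}{L^2}\lesssim1,\qquad\sum_{k_i>L^2}\frac1{h_{k_i}}\lesssim1,\qquad\sum_{k_i>L^2}\frac{r_i^2}{k_i}\lesssim K^2\Big(\frac{\ell^2}{L^2}+\frac{\log n}{L^3}\Big).
\]
Adding the bounds of Theorems \ref{thm-small} and \ref{thm-large} yields
\[
\|D_+\|_F^2\lesssim K^2\omega^2+K^2\omega\Big(\frac{\ell^2}L+\frac{\log n}{L^2}\Big)+\frac{\|D\|_F^2}K.
\]
The implied constant does not depend on $K$, and $\log n/L^2\leq2\omega/c_0$. For large $K$ it follows that
\begin{equation}\label{contract}
\|D_+\|_F\leq\tfrac14\|D\|_F+C_1\big(\omega+\ell\sqrt{\omega/L}\big),
\end{equation}
where $C_1\geq1$ depends only on $\Lambda$ and $\eta$.

Take $\ell_0=8C_1(1+4\Lambda)$, and let $n$ be so large that $C_1\sqrt{\omega/L}\leq1/8$. Then \eqref{contract} gives $\|D_+\|_F\leq\ell/2$. Initially $\|D\|_F\leq\sqrt d$, so by induction $\|D\|_F\leq\ell$ in every sweep.

Because $\sqrt d\leq n^{1/4}$, at least the last half of the sweeps use $\ell=\ell_0$. For these, \eqref{contract} and $1/L\leq\omega$ give $\|D_+\|_F\leq\|D\|_F/4+C_1(1+\ell_0)\omega$. Hence
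\[
\|\hat\Sigma_n-\Sigma\|_F\leq\ell_0/n+2C_1(1+\ell_0)\omega.
\]
Since $\omega=L^{-1}+\int(|x|^2\wedge4L^{-1})\nu(dx)$, this is the required bound. The bound in mean square follows because $\|\hat\Sigma_n-\Sigma\|_F^2\leq d$ always.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-rate}]
The triplets in $\mathcal T_d(\beta,\Lambda)$ satisfy Conditions \ref{c1} and \ref{c2}. For $0<h\leq1$ we have $|x|^2\wedge h^2\leq h^{2-\beta}(1\wedge|x|^\beta)$. Use this in Theorem \ref{thm-main} with $h^2=1/\log n$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-tv}]
Split the sample into $\lceil2n^\eta\rceil+1$ parts of equal size $n'$, of order $n^{1-\eta}$. For large $n$ we have $d\leq n'^{\,1/2-\eta/2}$. If $M\succeq\Sigma$, the increments $M^{-1/2}X_j$ satisfy Conditions \ref{c1} and \ref{c2}, and their L\'evy measure has mass at most $\Lambda$. Applied to an unused part of the sample, Theorem \ref{thm-main} returns a matrix $T$ with
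\[
\|T-M^{-1/2}\Sigma M^{-1/2}\|_F\leq C/\log n\leq1/4.
\]
Then $M_+=M^{1/2}(T+I/4)M^{1/2}$ satisfies $\Sigma\preceq M_+\preceq\Sigma+M/2$.

Start from $M=I$. After $j=\lceil2n^\eta\rceil$ updates we have $\Sigma\preceq M\preceq2\Sigma+2^{-j}I\preceq3\Sigma$. Use the last part of the sample to compute $T$ once more, and put $\tilde\Sigma_n=M^{1/2}TM^{1/2}$. As $\|\Sigma^{-1/2}M^{1/2}\|^2\leq3$, the relative Frobenius error is at most $3C/\log n$. The Kullback--Leibler divergence between the two Gaussian laws is at most a constant times the square of this error, so Pinsker's inequality gives the bound in total variation. The total probability of failure is $O(n^\eta n'^{-5})\leq n^{-1}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-low}]
For the first term let all coordinates but one vanish. Choose a smooth, even, compactly supported function $g$ with $g(u)=u^2/2$ on $[-1,1]$. Since $g(0)=0$, Fourier inversion gives $g(u)=\int(\cos ux-1)h(x)dx$ for a real, even Schwartz function $h$. Let $h_\pm$ be its positive and negative parts. Put $u_n=10\sqrt{\log n}$ and $a=c_1u_n^\beta$, and consider the two symmetric laws with
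\[
\sigma_-^2=\tfrac12,\qquad\sigma_+^2=\tfrac12+au_n^{-2},\qquad\nu_\pm(dx)=au_nh_\pm(u_nx)dx.
\]
We have $\int|x|^\beta\nu_\pm(dx)\leq c_1\int|x|^\beta|h(x)|dx$. So both laws belong to the class when $c_1$ is small and $n$ is large.

Their characteristic exponents differ by $ag(u/u_n)-au^2/(2u_n^2)$, which vanishes for $|u|\leq u_n$. Their characteristic functions satisfy $|\phi_\pm(u)|\leq e^{-u^2/4}$ and $|\phi_\pm'(u)|\leq C|u|e^{-u^2/4}$, because $\int x^2\nu_\pm(dx)\leq C$. By the Cauchy--Schwarz inequality and Parseval's identity, the densities $p_\pm$ satisfy
\[
\|p_+-p_-\|_1^2\leq\pi\int(1+x^2)(p_+-p_-)^2dx\leq C\int_{|u|>u_n}(1+u^2)e^{-u^2/2}du\leq n^{-20}.
\]
The total variation distance between the laws of the two samples is thus at most $n^{-9}$. The two-point method \cite[Chapter 2]{tsyb} gives a lower bound of order $au_n^{-2}$, that is, of order $(\log n)^{\beta/2-1}$.

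For the second term we may assume that $d\geq2$. Take $\gamma=0$, $\nu=0$ and $\Sigma=I/2+b\Theta$. Here $\Theta$ is symmetric with zero diagonal and off-diagonal entries $\pm1$, and $b=c_2\min\{d^{-1},n^{-1/2}\}$ for a small absolute constant $c_2$. All eigenvalues of $\Sigma$ lie in $[1/4,3/4]$. Changing one symmetric pair of signs changes the law of the sample by at most $Cnb^2\leq Cc_2^2$ in Kullback--Leibler divergence. By Assouad's lemma \cite[Chapter 2]{tsyb}, every estimator has $\ex\sum_{i,j}|\tilde\Sigma_{ij}-\Sigma_{ij}|\geq cbd^2$ for some $\Theta$. This sum is at most $d\|\tilde\Sigma-\Sigma\|_F$, so the risk is at least $cbd=cc_2\min\{1,d/\sqrt n\}$.
\end{proof}

\end{document}
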